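# The sharp convolution theorem for regularity along a nonconvex cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu (2026) proved a convolution theorem for scalar directionally pathwise differentiable functionals and estimators that are regular along a convex cone of scores. We remove convexity, allow vector targets, and prove a converse. Regularity along any cone forces a Gaussian factor for each subspace that lies in a limit of real translates of the cone's complex Zariski closure. The resulting variance can exceed the best bound from convex subcones by an arbitrarily large ratio. For a class of cones that includes all convex cones and all finite-dimensional cones, we construct one regular estimator whose limit law has these Gaussian factors and no others. The construction rests on a Liouville theorem for nonnegative solutions of constant-coefficient differential systems.

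## 1. Introduction

### 1.1 Setting

We use the framework of Xu [14], with a vector target. The observations $X_1,\dots,X_n$ are i.i.d. from a law in a model $\mathcal P$, and $P\in\mathcal P$ is fixed. The tangent space $H\subset L_2^0(P)$ is a closed linear subspace. Each $h\in H$ is the score of a path $(P_{t,h})_{t\ge0}$ in $\mathcal P$ that is differentiable in quadratic mean at $P$. Under $P^n$,
$$
\log\frac{dP^n_{1/\sqrt n,h}}{dP^n}=\Delta_n(h)-\tfrac12|h|^2+o_P(1),\qquad \Delta_n(h)=n^{-1/2}\sum_{i\le n}h(X_i).
$$

The target $\Psi:\mathcal P\to\mathbb R^m$ is *directionally pathwise differentiable*. This means that there is a positively homogeneous $\gamma:H\to\mathbb R^m$, possibly nonlinear, with
$$
t^{-1}\{\Psi(P_{t,h})-\Psi(P)\}\to\gamma(h)\qquad(t\downarrow0)
$$
along every path with score $h$.

A *cone* is a nonempty set $C\subset H$ with $\lambda C\subset C$ for all $\lambda\ge0$. It need not be convex or closed. An estimator sequence $T_n$ is *regular along $C$ with limit $L$* if
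$$
\sqrt n\{T_n-\Psi(P_{1/\sqrt n,h})\}\rightsquigarrow L\quad\text{under }P^n_{1/\sqrt n,h}
$$
for every $h\in C$ and every path with that score. We say that $N(0,\Sigma)$ *divides* $L$ if $L=N(0,\Sigma)*M$ for a probability law $M$.

Throughout, $E$ is the closed linear span of $C$, $\Pi_V$ is orthogonal projection onto $V$, and $\preceq$ is the positive semidefinite order.

### 1.2 Previous results

The convolution theorem is due to Hájek [5]. The best results we know for restricted sets of directions are the following.

* **Van der Vaart** [11], [13, Theorem 25.20]. Suppose $\gamma$ agrees on $C$ with a bounded linear map $B:E\to\mathbb R^m$. Then every regular limit has covariance at least $BB^*$. If $C$ is *convex*, then $N(0,BB^*)$ divides every regular limit. Do and Lozano [4] give a related covariance bound for arbitrary constraint sets.
* **Janssen and Ostrovski** [9] prove convolution theorems for restricted parameter sets that contain $\Theta_1$ and $\Theta_1+\Theta_1$, where $\Theta_1$ indexes a boundedly complete family.
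* **Xu** [14, Theorem 1]. If $m=1$ and $C$ is *convex*, regularity forces $\gamma=\langle\psi,\cdot\rangle$ on $C$ for some $\psi\in E$, and $N(0,|\psi|^2)$ divides the limit. The linearity statement builds on [12, 7].

For a nonconvex cone on which $\gamma=\langle\psi,\cdot\rangle$, Xu's Corollary 2 gives a Gaussian factor of variance
$$
v_{\rm conv}(C)=\sup\{|\Pi_{\overline{\operatorname{span}}\,C'}\psi|^2:\ C'\subset C\text{ a convex cone}\}.
$$

Nonconvex cones arise naturally when $\gamma$ is nonlinear. An asymptotically linear estimator with influence function $\phi$ is regular exactly along $\{h:\gamma(h)=\langle\phi,h\rangle\}$, and this set need not be convex. The results above do not locate the largest forced Gaussian variance between $v_{\rm conv}(C)$ and $|\psi|^2$.

### 1.3 The main theorem

**Definition.** The *hull* $Z\subset E_{\mathbb C}=E+iE$ of $C$ is the common zero set of all continuous complex polynomials on $E_{\mathbb C}$ that vanish on $C$. In finite dimension it is the complex Zariski closure.

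A closed real subspace $V\subset E$ is a *flat* of $C$ if, for every finite $F\subset V$,
$$
\inf_{x\in E}\ \max_{v\in F}\ \operatorname{dist}(x+v,Z)=0 .
$$
For finite-dimensional $V$, this is equivalent to the existence of $x_n\in E$ with
$$
\operatorname{dist}(x_n+v,Z)\to0\qquad\text{for all }v\in V. \tag{1}
$$

The cone has *finite type* if $Z+N\subset Z$ for some closed subspace $N\subset E$ of finite codimension.

The following cones have finite type.

* Every cone with finite-dimensional span. Take $N=\{0\}$.
* Every cone $\ell^{-1}(C_0)$, where $\ell:H\to\mathbb R^k$ is bounded and linear and $C_0$ is any cone. Take $N=\ker\ell$.
* Every convex cone. A polynomial that vanishes on the nonnegative combinations of finitely many vectors vanishes on their complex span. Hence $Z=E_{\mathbb C}$, and $E$ itself is a flat.

**Theorem 1.** *Let $C\subset H$ be any cone.*

**(a)** *An estimator regular along $C$ exists if and only if $\gamma$ agrees on $C$ with a bounded linear map $B:E\to\mathbb R^m$.*

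*Assume from now on that $B$ exists. It is then unique.*

**(b)** *If $T_n$ is regular along $C$ with limit $L$, then $N(0,B\Pi_VB^*)$ divides $L$ for every flat $V$ of $C$.*

**(c)** *Suppose $C$ has finite type, and let $\eta>0$. There is an estimator regular along $C$ whose limit $L^\sharp$ satisfies, for every $\Sigma\succeq0$,*
$$
N(0,\Sigma)\text{ divides }L^\sharp\iff \Sigma\preceq B\Pi_VB^*\text{ for some flat }V\text{ of }C .
$$
*Moreover, $\int|s|^2\,dL^\sharp(s)\le\operatorname{tr}BB^*+\eta$.*

Taking $C$ convex, $m=1$ and $V=E$ recovers Xu's theorem. Its assertion about an independent residual is recovered in Remark 4. Parts (a) and (b) extend that theorem to all cones and to vector targets. Part (c) shows that (b) lists every forced Gaussian factor, even among estimators that nearly attain the covariance bound.

We do not claim (c) for cones that are not of finite type. The estimator in (c) is built for the fixed law $P$, at which regularity is defined.

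Only finite-dimensional flats matter. If $V$ is a flat, so is $V_0=\Pi_VB^*(\mathbb R^m)$, and $\Pi_{V_0}B^*=\Pi_VB^*$.

## 2. Consequences and examples

**Corollary 2 (scalar targets).** *Let $B=\langle\psi,\cdot\rangle$ with $\psi\in E$, and put*
$$
v(C)=\sup\{|\Pi_V\psi|^2: V\text{ a flat of }C\}.
$$
*Then $N(0,v(C))$ divides every regular limit. If $C$ has finite type, the supremum is attained and no larger variance has this property. In that case the classical factor $N(0,|\psi|^2)$ is forced if and only if $\mathbb R\psi$ is a flat.*

*Proof.* By (b), $\hat L(t)e^{v(C)t^2/2}$ is a continuous pointwise limit of characteristic functions, so it is a characteristic function. Applying this to $L^\sharp$ and using (c) gives the other claims. ∎

By Anderson's lemma, $\int\ell\,dL\ge\int\ell\,dN(0,v(C))$ for every bowl-shaped loss $\ell$.

**Corollary 3 (estimating the whole parameter).** *If $\dim E<\infty$ and $B$ is injective, then $N(0,BB^*)$ divides every regular limit if and only if no nonzero polynomial on $E$ vanishes on $C$.*

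*Proof.* By Theorem 1, the first condition says that $E$ is a flat. This holds if $Z=E_{\mathbb C}$. Conversely, suppose (1) holds with $V=E$ and $Q\ne0$ vanishes on $Z$. Normalize the polynomials $Q(x_n+\cdot)$ and take a convergent subsequence. The limit is a nonzero polynomial vanishing on $E$, which is impossible. ∎

In the first two examples, take a standard Gaussian location model at $\theta=0$ and the target
$$
\Psi(\theta)=\langle\psi,\theta\rangle+\operatorname{dist}(\theta,C).
$$
The cones are closed and span the space. By (a), an estimator regular along $C$ is regular along no ray outside $C$. So $v_{\rm conv}(C)$ is exactly the bound that [14, Corollary 2] gives for every such estimator.

**Example 1 (an unbounded improvement).** The tangent space to a smooth submanifold of $C$ at a point $h$ is a flat. Indeed, for a tangent vector $v$,
$$
\operatorname{dist}(nh+v,C)=n\operatorname{dist}(h+v/n,C)\to0 .
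$$
Let $a>0$, $C=\{h\in\mathbb R^3:h_3=a(h_1^2+h_2^2)^{1/2}\}$ and $\psi=(1,0,0)$. The nonzero convex subcones are rays, and $\psi$ is tangent to $C$ at $(0,1,a)$. Therefore
$$
v_{\rm conv}(C)=\frac1{1+a^2},\qquad v(C)=1 .
$$

**Example 2 (low-rank alternatives).** Let $C$ consist of the real $p\times q$ matrices of rank at most $r$, where $r\ge1$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\psi$. Then
$$
v_{\rm conv}(C)=\sum_{j\le r}\sigma_j^2,\qquad v(C)=\sum_{j\le 2r}\sigma_j^2,\qquad|\psi|^2=\sum_j\sigma_j^2 .
$$

To see this, note that every matrix in $Z$ has rank at most $r$. The span of a convex subcone lies in $Z$, so the Eckart–Young theorem gives the first formula.

An element of a flat is a limit of differences of points of $Z$, so it has rank at most $2r$. Conversely, write a real matrix of rank at most $2r$ as $u=a_1b_1^\top+a_2b_2^\top$, where each factor has $r$ columns. Then
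$$
n\Big(a_1+\frac sna_2\Big)\Big(b_2+\frac snb_1\Big)^{\!\top}=na_1b_2^\top+su+O(1/n)
$$
lies in $C$, so $\mathbb Ru$ is a flat. Eckart–Young now gives the second formula.

**Example 3 (finite unions and the median).** Let $C$ be a finite union of convex cones whose closed spans $E_i$ have finite codimension in $E$. Then $Z=\bigcup_i(E_i)_{\mathbb C}$, and $C$ has finite type.

Given (1), pass to a subsequence along which each $\Pi_{E_i^\perp}x_n$ converges or tends to infinity. This shows that $V$ is covered by finitely many translates of the $E_i$, so $V$ lies in one $E_i$. Hence $v(C)=\max_i|\Pi_{E_i}\psi|^2$.

For instance, consider the median at a three-way tie [14, §3.6]. Here $\gamma(h)=\operatorname{med}(z_1,z_2,z_3)$ with $z_j=\langle\lambda_j,h\rangle$, and we take the $\lambda_j$ orthonormal. On $C=\{z_1=z_2\}\cup\{z_1=z_3\}$ the median equals $z_1$. Every regular limit has variance at least $1$, but the largest forced Gaussian variance is exactly $1/2$. If $\{z_2=z_3\}$ is added to $C$, then by (a) no regular estimator exists.

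## 3. Proof of Theorem 1(a) and (b)

We use the characteristic-function method of [1, 7, 14]. The additional observation is that the analytic continuation is bounded uniformly in the real part of its argument, which allows translation to infinity.

If $B$ exists, let $\psi_j\in E$ represent its $j$th coordinate. By Le Cam's third lemma, $\Psi(P)+n^{-1/2}(\Delta_n(\psi_j))_{j\le m}$ is regular along $C$.

Now let $T_n$ be regular along $C$ with limit $L$, and put $\xi_n=\sqrt n\{T_n-\Psi(P)\}$. Since $0\in C$, we have $\xi_n\rightsquigarrow L$ under $P^n$.

For each finite $F\subset E$, the laws of $(\xi_n,(\Delta_n(h))_{h\in F})$ under $P^n$ are tight. Their limits along a fixed free ultrafilter are consistent. Kolmogorov's theorem therefore gives $\xi\sim L$ and an isonormal process $\Delta$ on $E$ such that every finite-dimensional marginal of $(\xi,\Delta)$ is a subsequential limit.

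Extend $\Delta$ and $B$ complex-linearly, and write $z\cdot w$ for the complex-bilinear extension of the inner product. For $t\in\mathbb R^m$, define
$$
F_t(z)=\mathbb E\exp\{it\cdot\xi+\Delta(z)-\tfrac12z\cdot z\},\qquad z\in E_{\mathbb C}.
$$
This function is holomorphic on finite-dimensional subspaces, and
$$
|F_t(z)|\le e^{|\operatorname{Im}z|^2/2}. \tag{2}
$$
It is therefore entire, and its Taylor terms at $0$ are continuous homogeneous polynomials. Le Cam's third lemma [13, Theorem 6.6] and regularity give
$$
F_t(h)=\hat L(t)e^{it\cdot\gamma(h)},\qquad h\in C. \tag{3}
$$

**Part (a).** Replace $h$ by $\lambda h$ in (3) and differentiate at $\lambda=0+$:
$$
\mathbb E[e^{it\cdot\xi}\Delta(h)]=i\hat L(t)\,t\cdot\gamma(h),\qquad h\in C .
$$
Let $t$ be $t_0\ne0$ times the $j$th coordinate vector, with $t_0$ so small that $\hat L(t)\neq0$. Then $\gamma_j$ agrees on $C$ with the bounded linear functional
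$$
h\mapsto\operatorname{Re}\frac{\mathbb E[e^{it\cdot\xi}\Delta(h)]}{it_0\hat L(t)} .
$$

**Part (b).** Put $G_t(z)=F_t(z)e^{-it\cdot Bz}-\hat L(t)$. By (3), $G_t$ vanishes on every ray of $C$. Each homogeneous Taylor term therefore vanishes on $C$, so $G_t=0$ on $Z$. By (2),
$$
|G_t(z)|\le1+\exp\{\tfrac12|\operatorname{Im}z|^2+|B^*t|\,|\operatorname{Im}z|\}. \tag{4}
$$
Cauchy's estimate shows that $G_t$ is Lipschitz on the whole tube $\{|\operatorname{Im}z|\le1\}$.

We may assume that $V$ is finite-dimensional. Take $x_n$ as in (1). Then $G_t(x_n+v)\to0$ for $v\in V$. By (4), Montel's theorem and the identity theorem, the same holds for all $v\in V_{\mathbb C}$.

Put $w_t=\Pi_VB^*t$, so that $t\cdot Bw_t=|w_t|^2$. Define a random vector $R_n\in\mathbb R^m$ by
$$
t\cdot R_n=t\cdot(\xi-Bx_n)-\Delta(w_t)+x_n\cdot w_t .
$$
Direct substitution gives
$$
G_t(x_n-iw_t)+\hat L(t)=e^{-|w_t|^2/2}\,\mathbb E\big[e^{it\cdot R_n}\,e^{\Delta(x_n)-|x_n|^2/2}\big].
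$$
The expectation is the characteristic function of $R_n$ under a tilted probability measure. Thus $\hat L(t)e^{|w_t|^2/2}$ is a continuous pointwise limit of characteristic functions. By Lévy's theorem it is a characteristic function. Since $|w_t|^2=t^\top B\Pi_VB^*t$, part (b) follows. ∎

**Remark 4.** Suppose the flat $V$ is contained in $Z$, as $E$ is when $C$ is convex. Then $G_t=0$ on $V_{\mathbb C}$. Evaluating at $i(v-w_t)$, for $v\in V$, gives
$$
\mathbb E\,e^{i(t\cdot\xi-\Delta(w_t))+i\Delta(v)}=\hat L(t)e^{|w_t|^2/2}e^{-|v|^2/2}.
$$
So the residual $(\xi_j-\Delta(\Pi_V\psi_j))_{j\le m}$ is independent of $\Delta|_V$.

## 4. Limits of polynomial systems

The rest of the paper proves (c). We will make a signed estimation kernel nonnegative by adding unbiased estimators of zero. By duality, the obstruction to doing so is a nonnegative solution of a differential system. Sections 4 and 5 show that every such obstruction produces a flat.

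A *system* on $\mathbb R^d$ is a linear subspace $J$ of the real polynomials of degree at most some fixed $D$. Systems converge when their orthogonal projections $\Pi_J$ converge, for a fixed inner product on the coefficients. Define
$$
J_b=\{Q(\cdot+b):Q\in J\},\qquad\Omega(J)=\overline{\{J_b:b\in\mathbb R^d\}}.
$$
Let $\mathcal F(J)$ be the set of linear subspaces $V\subset\mathbb R^d$ on which all members of some $J'\in\Omega(J)$ vanish.

Both $\Omega(J)$ and $\mathcal F(J)$ are compact, and $\mathcal F(J)$ may be empty. If $J'\in\Omega(J)$, then $\Omega(J')\subset\Omega(J)$ and $\mathcal F(J')\subset\mathcal F(J)$.

The first lemma adapts a property of Hörmander's localizations at infinity [8, §10.2].

**Lemma 5.** *If $|b_n|\to\infty$ and $J_{b_n}\to J'$, then $\partial_uJ'\subset J'$ for some unit vector $u$.*

*Proof.* The set $\{(b/|b|^2,\Pi_{J_b}):b\ne0\}$ is semialgebraic and has $(0,\Pi_{J'})$ in its closure. The curve selection lemma [2, Theorem 2.5.5] gives a semialgebraic curve in the set tending to that point.

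Semialgebraic functions of one variable are eventually $C^1$ and monotone. We can therefore reparametrize the curve as $b(s)$, for large $s$, with $|b(s)|=s$ and $J_{b(s)}\to J'$. The coordinates of $b'(s)$ are eventually monotone. By l'Hôpital's rule, $b'(s)$ and $b(s)/s$ have a common limit $u$, and $|u|=1$.

Hence $b(s+\lambda)-b(s)\to\lambda u$ for each real $\lambda$. Passing to the limit in
$$
J_{b(s+\lambda)}=(J_{b(s)})_{b(s+\lambda)-b(s)}
$$
gives $J'=J'_{\lambda u}$. Differentiating $Q(\cdot+\lambda u)\in J'$ at $\lambda=0$ proves the claim. ∎

The next lemma links $\mathcal F(J)$ to flats. It uses projection onto hypersurfaces, a device also used in [10].

**Lemma 6.** *Let $C\subset\mathbb R^d$ be a cone with Zariski closure $Z\subset\mathbb C^d$. There is a system $J$, all of whose members vanish on $C$, such that every $V\in\mathcal F(J)$ satisfies (1) for some $x_n\in\mathbb R^d$.*

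*Proof.* If $Z=\mathbb C^d$, take $J=\{0\}$. Otherwise let $D$ be the sum of the degrees of the irreducible components of $Z$. Let $J$ consist of all real polynomials of degree at most $D$ that vanish on $C$.

*Claim.* If $a_n\in\mathbb R^d$ and $\operatorname{dist}(a_n,Z)\ge\varepsilon>0$, then along a subsequence there are complex polynomials $Q_n$ of degree at most $D$, with bounded coefficients, that vanish on $Z-a_n$ and satisfy $Q_n(0)=1$.

By taking products, it suffices to treat one irreducible component $Y$, of dimension $k<d$ and degree $e$, using polynomials of degree at most $e$.

Let $Y_n\subset\mathbb P^d$ be the projective closure of $Y-a_n$. The homogeneous ideals of the $Y_n$ all have the same Hilbert function. Pass to a diagonal subsequence along which each graded piece converges. The limits form a homogeneous ideal with that same Hilbert function. Its zero set $Y_\infty$ has dimension $k$, because the dimension is the degree of the Hilbert polynomial [6, Lecture 13].

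Every limit point of a sequence $p_n\in Y_n$ lies in $Y_\infty$. By the distance assumption, it differs from the origin $o=[1:0]$.

The image of $Y_\infty\setminus\{o\}$ under $[z_0:z]\mapsto[z]\in\mathbb P^{d-1}$ has closure of dimension at most $k$. It therefore misses $\mathbb P(W)$ for some complex subspace $W\subset\mathbb C^d$ of dimension $d-k-1$. Let $\pi$ be the orthogonal projection onto $W^\perp\cong\mathbb C^{k+1}$. By compactness there is $\rho>0$ such that, for large $n$,
$$
|\pi z|\ge\rho\,|(z_0,z)|\qquad\text{for all }[z_0:z]\in Y_n .
$$

So the linear projection $[z_0:z]\mapsto[z_0:\pi z]$ has centre disjoint from $Y_n$. Such a projection is finite, and its image is a hypersurface of $\mathbb P^{k+1}$ of degree at most $e$ [6, Lecture 18]. The affine part of the image misses the ball $\{|w|<\rho\}$. Let $q_n$ be its equation, normalized by $q_n(0)=1$. Factoring $q_n$ on each complex line through $0$ gives
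$$
|q_n(w)|\le(1+|w|/\rho)^e .
$$
The polynomials $q_n\circ\pi$ prove the claim.

Now let $V\in\mathcal F(J)$. Choose $x_n$ with $J_{x_n}\to J'$, where $J'$ vanishes on $V$. Suppose (1) fails for some $v\in V$, and apply the claim to a subsequence of $a_n=x_n+v$. The coefficientwise real parts of the $Q_n$ belong to $J_{a_n}$. A limit of them belongs to $J'_v$ and equals $1$ at $0$. This contradicts the vanishing of $J'$ at $v$. ∎

## 5. A Liouville theorem

A Radon measure $f$ on $\mathbb R^d$ *solves* $J$ if $Q(\partial)f=0$ as a distribution for every $Q\in J$. Since $Q(\partial+b)(e^{-b\cdot x}f)=e^{-b\cdot x}Q(\partial)f$,
$$
f\text{ solves }J\ \Longrightarrow\ e^{-b\cdot x}f(\cdot+c)\text{ solves }J_b\qquad(b,c\in\mathbb R^d). \tag{5}
$$

**Theorem 7.** *Let $J$ be a system on $\mathbb R^d$ and $A$ a real symmetric matrix. Suppose a nonzero Radon measure $f\ge0$ solves $J$ and*
$$
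\int e^{-x^\top Ax/2-\lambda|x|}\,f(dx)<\infty\qquad\text{for some }\lambda>0 .
$$
*Then $A$ is positive semidefinite on $V^\perp$ for some $V\in\mathcal F(J)$.*

*Proof.* We use induction on $d$. If $d=0$, the existence of $f$ forces $J=\{0\}$, and $V=\{0\}$ works. Let $d\ge1$.

**Step 1: systems with an invariant direction.** Suppose $\partial_uJ\subset J$ for a unit vector $u$. Choose orthonormal coordinates $x=(x',x_d)$ with $u$ as the last basis vector, and put $\bar J=\{Q(\cdot,0):Q\in J\}$. Taylor's formula gives
$$
Q(z',0)=\sum_j\frac{(-z_d)^j}{j!}\,\partial_d^jQ(z),
$$
and each $\partial_d^jQ$ lies in $J$. Hence $Q(\partial',0)f=0$ for $Q\in J$.

Choose $0\le\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(x_d)f\ne0$, and let $\bar f$ be the $x'$-marginal of $\zeta(x_d)f$. Let $A'$ be the restriction of the quadratic form $A$ to $u^\perp$. On the support of $\zeta(x_d)$,
$$
x^\top Ax=x'^\top A'x'+O(1+|x'|).
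$$
So $\bar f$ solves $\bar J$ and satisfies the growth condition for $A'$. By induction, $A'$ is positive semidefinite on $u^\perp\cap\bar V^\perp$ for some $\bar V\in\mathcal F(\bar J)$.

It remains to check that $\bar V\oplus\mathbb Ru\in\mathcal F(J)$. Choose $b_n\in u^\perp$ such that $\bar J_{b_n}$ converges to a system vanishing on $\bar V$. Pass to a subsequence along which $J_{b_n}$ also converges. Since $J_{b_n}$ is stable under $\partial_d$, the coefficient of each power of $z_d$ in any of its members lies in $\bar J_{b_n}$. Hence the limit of $J_{b_n}$ vanishes on $\bar V\oplus\mathbb Ru$. This proves the theorem for such systems.

**Step 2: a local inequality far from the origin.** For general $J$ we may assume that $A$ is invertible. Otherwise apply the invertible case to $A+\varepsilon I$, let $\varepsilon\downarrow0$, and use compactness of $\mathcal F(J)$.

Suppose the conclusion fails. For a system $J'$, let $\mathcal Q(J')$ be the set of Radon measures $q\ge0$ such that $e^{x^\top Ax/2}q$ solves $J'$ and $\int e^{-\lambda|x|}dq<\infty$ for some $\lambda$. By hypothesis $\mathcal Q(J)\ne\{0\}$. By Lemma 5, Step 1 and the inclusion $\mathcal F(J')\subset\mathcal F(J)$,
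$$
\mathcal Q(J')=\{0\}\quad\text{whenever }J'=\lim J_{b_n}\text{ with }|b_n|\to\infty. \tag{6}
$$
By (5), $q\in\mathcal Q(J)$ implies $q(\cdot+c)\in\mathcal Q(J_{Ac})$.

Write $\mathbb B(c,r)$ for a closed ball. We claim that for all $\kappa,\delta>0$ there is $R$ such that
$$
q(\mathbb B(c,1))\le\delta\int e^{-\kappa|x-c|}\,q(dx)\qquad(q\in\mathcal Q(J),\ |c|>R). \tag{7}
$$
If not, translating and normalizing gives $|c_n|\to\infty$ and $q_n\in\mathcal Q(J_{Ac_n})$ with
$$
q_n(\mathbb B(0,1))=1,\qquad\int e^{-\kappa|x|}dq_n\le1/\delta .
$$
Along a subsequence, $q_n\to q'$ vaguely and $J_{Ac_n}\to J'$. Then $q'(\mathbb B(0,1))\ge1$ and $\int e^{-\kappa|x|}dq'\le1/\delta$. Every $Q\in J'$ is a limit of polynomials $Q_n\in J_{Ac_n}$, so the equations pass to the limit. Thus $0\neq q'\in\mathcal Q(J')$. Since $|Ac_n|\to\infty$, this contradicts (6).

**Step 3: uniform exponential moments.** Let $\lambda>0$, and let $q\in\mathcal Q(J)$ satisfy $\int e^{-\lambda|x|}dq<\infty$. For $M>0$, put
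$$
W(x)=\min(e^{\lambda|x|},Me^{-\lambda|x|}).
$$
Then $\int W\,dq<\infty$, and $\log W$ is $\lambda$-Lipschitz.

Let $\omega$ be the volume of the unit ball and $c_d=\int e^{-|y|}dy$. Apply (7) with $\kappa=\lambda+1$ and $\delta=\omega e^{-\lambda}/(2c_d)$. Splitting the integral at $|c|=R$ and using Fubini's theorem gives
$$
\omega e^{-\lambda}\!\int W\,dq\le\int W(c)\,q(\mathbb B(c,1))\,dc\le\omega e^{\lambda R}q(\mathbb B(0,R+1))+\delta c_d\!\int W\,dq .
$$
Absorb the last term into the left side and let $M\to\infty$:
$$
\int e^{\lambda|x|}dq\le2e^{\lambda(R+1)}\,q(\mathbb B(0,R+1)), \tag{8}
$$
where $R$ depends on $\lambda$ but not on $q$.

In particular, every $q\in\mathcal Q(J)$ is finite, so (8) applies with every $\lambda>0$. Let $\mathcal K$ be the set of probability measures in $\mathcal Q(J)$. It is nonempty, convex and weakly closed. By (8), every exponential moment is bounded on $\mathcal K$. Hence $\mathcal K$ is weakly compact.

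**Step 4: an exponential solution.** We use the classical fixed-ray argument for commuting operators; compare [3]. For $q=e^{-x^\top Ax/2}f\in\mathcal K$ and $y\in\mathbb R^d$, define $q^y=e^{-x^\top Ax/2}f(\cdot+y)$. Explicitly,
$$
\int g\,dq^y=\int g(x-y)\,e^{y^\top Ax-y^\top Ay/2}\,q(dx).
$$
By (5) and the uniform exponential moments, the maps $q\mapsto q^y/q^y(\mathbb R^d)$ are continuous from $\mathcal K$ to $\mathcal K$. Also $(q^y)^{y'}=q^{y+y'}$.

Enumerate $\mathbb Q^d$ as $y_1,y_2,\dots$, and put $\mathcal K_0=\mathcal K$. Suppose $\mathcal K_{j-1}$ is nonempty, compact, convex and invariant under all these maps. The Schauder–Tychonoff theorem gives a fixed point of the map for $y_j$ in $\mathcal K_{j-1}$. So for some $\alpha_j>0$ the set
$$
\mathcal K_j=\{q\in\mathcal K_{j-1}:q^{y_j}=\alpha_jq\}
$$
is nonempty. It is again compact, convex and invariant.

Take $q\in\bigcap_j\mathcal K_j$, with corresponding solution $f$. Then $f(\cdot+y)=\alpha(y)f$ for rational $y$, where $\alpha(y)=q^y(\mathbb R^d)$. By continuity this holds for all $y$. The function $\alpha$ is continuous, positive and multiplicative, so $\alpha(y)=e^{h\cdot y}$ for some $h\in\mathbb R^d$. Thus $e^{-h\cdot x}f$ is translation invariant, and $f$ is a positive multiple of $e^{h\cdot x}dx$.

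Since $f$ solves $J$, every member of $J$ vanishes at $h$. Hence $\{0\}\in\mathcal F(J)$. Since $q$ is finite, $A$ is positive definite. So $V=\{0\}$ satisfies the conclusion, a contradiction. ∎

## 6. Proof of Theorem 1(c)

We first work in the experiment $\{N(h,I_d):h\in C\}$. Here $C\subset\mathbb R^d$ is any cone and $B:\mathbb R^d\to\mathbb R^m$ is linear. Put $\Gamma=BB^*$, and take $J$ from Lemma 6.

Let $K$ be a Markov kernel from $\mathbb R^d$ to $\mathbb R^m$, and let $\mu$ be a finite *signed* measure on $\mathbb R^m$. Call $(K,\mu)$ a *regular pair* if
$$
\int K(x,\cdot)\,N(h,I_d)(dx)=N(Bh,\Gamma)*\mu\qquad\text{for all }h\in C. \tag{9}
$$
Then $\mu(\mathbb R^m)=1$, and $N(0,\Gamma)*\mu$ is a probability law.

The pair $(\delta_{Bx},\delta_0)$ is regular. Translates $(K*\delta_a,\mu*\delta_a)$ of regular pairs are regular. So are countable mixtures, provided the signed measures converge absolutely in total variation.

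Call a positive definite $m\times m$ matrix $S$ *excluded* if no $V\in\mathcal F(J)$ satisfies $B\Pi_{V^\perp}B^*\preceq S$. Write $g_S(s)=\exp(-s^\top S^{-1}s/2)$.

### 6.1 One excluded matrix

**Lemma 8.** *If $S$ is excluded, there is a regular pair $(K,\mu)$ with $\mu$ compactly supported and $\int g_S\,d\mu<0$.*

*Proof.* Put $A=I-B^*S^{-1}B$. This form is positive semidefinite on $V^\perp$ exactly when $\|S^{-1/2}B\Pi_{V^\perp}\|\le1$, that is, when $B\Pi_{V^\perp}B^*\preceq S$. By Theorem 7, no $J'\in\Omega(J)$ has a nonzero solution $f\ge0$ with
$$
\int e^{-x^\top Ax/2-|x|}\,df<\infty. \tag{10}
$$

Put $G(x)=e^{-|x|}/g_S(Bx)$. Fix a nonzero $\chi\in C_c(\mathbb R^d)$ with $\chi\ge0$. Choose $\delta>0$ so small that
$$
\delta\int e^{-|x|}dx<\int g_S(Bx)\chi(x)\,dx. \tag{11}
$$

**Step 1: unbiased estimators of zero.** For $J'\in\Omega(J)$, let $\mathcal W(J')\subset C_c(\mathbb R^d)$ be the span of the functions
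$$
e^{|x|^2/2}Q(-\partial)\varphi(x),\qquad Q\in J',\ \varphi\in C_c^\infty(\mathbb R^d).
$$
Integration by parts gives $\int e^{h\cdot x}Q(-\partial)\varphi\,dx=Q(h)\int e^{h\cdot x}\varphi\,dx$. Consequently,
$$
\int w\,dN(h,I_d)=0\quad\text{if }w\in\mathcal W(J')\text{ and }J'\text{ vanishes at }h. \tag{12}
$$

We show that some $w\in\mathcal W(J')$ satisfies $w>\chi-\delta G$ everywhere. On $C_c(\mathbb R^d)$, consider the sublinear functional
$$
\rho(g)=\inf_{w\in\mathcal W(J')}\ \sup_x\frac{(g(x)-w(x))_+}{G(x)} .
$$
It suffices to prove $\rho(\chi)=0$.

Otherwise, the Hahn–Banach theorem gives a linear functional $\Lambda\le\rho$ with $\Lambda(\chi)>0$. Since $\rho$ vanishes on nonpositive functions, $\Lambda$ is positive. It is therefore integration against a nonzero Radon measure $p\ge0$. Since $\rho$ vanishes on $\mathcal W(J')$, so does $\Lambda$, and hence $f=e^{|x|^2/2}p$ solves $J'$. Finally, $\Lambda(g)\le1$ whenever $0\le g\le G$, so $\int G\,dp\le1$. This is the integral in (10), a contradiction.

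**Step 2: uniformity.** Write the function just found as $w=\sum_ie^{|x|^2/2}Q_i(-\partial)\varphi_i$. For $J''$ near $J'$, replace each $Q_i$ by $\Pi_{J''}Q_i$. This gives a member of $\mathcal W(J'')$ that differs from $w$ only on a fixed compact set, and by a uniformly small amount. So the strict inequality persists.

Cover the compact set $\Omega(J)$ by finitely many such neighbourhoods. For each $b\in\mathbb R^d$, use the first one that contains $J_b$. We obtain $R<\infty$ and functions $w_b\in\mathcal W(J_b)$, jointly Borel in $(b,x)$, with
$$
w_b\ge\chi-\delta G,\qquad|w_b|\le R\,\mathbf 1_{\mathbb B(0,R)},\qquad\operatorname{supp}\chi\subset\mathbb B(0,R).
$$

**Step 3: the kernel.** Put
$$
u_1=(\delta G-\chi)\mathbf 1_{\mathbb B(0,R)},\qquad u_2=(R+1)\mathbf 1_{\mathbb B(0,R)},
$$
and
$$
k_1(x,b)=u_1(x-b)+w_b(x-b),\qquad k_2(x,b)=u_2(x-b)-w_b(x-b).
$$
Both $k_1$ and $k_2$ are nonnegative. The corrections cancel in their sum, so
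$$
\int(k_1+k_2)(x,b)\,db=\int(u_1+u_2)=:c
$$
does not depend on $x$. Also $c>0$, since $k_2\ge1$ when $|x-b|\le R$. For $a\in\mathbb R^m$, define the Markov kernel
$$
K(x,\cdot)=\frac1c\int\{k_1(x,b)\,\delta_{Bb}+k_2(x,b)\,\delta_{Bb+a}\}\,db .
$$

If $h\in C$, then $J_b$ vanishes at $h-b$. By (12), $\int w_b(x-b)\,N(h,I_d)(dx)=0$ for every $b$. The integrands are bounded and vanish for $|x-b|>R$, so Fubini's theorem applies. Substituting $y=x-b$ gives (9) with
$$
\mu=\frac1c\int\{u_1(y)\,\delta_{-By}+u_2(y)\,\delta_{a-By}\}\,dy .
$$
This measure has compact support, and
$$
c\int g_S\,d\mu\le\delta\int e^{-|y|}dy-\int g_S(By)\chi(y)\,dy+\int u_2(y)\,g_S(a-By)\,dy .
$$
The last term tends to $0$ as $|a|\to\infty$. By (11), the right side is negative for large $|a|$. ∎

### 6.2 All excluded matrices at once

**Proposition 9.** *For every $\eta>0$ there is a regular pair $(K,\mu)$ such that $L^\sharp=N(0,\Gamma)*\mu$ has the following properties. Its second moment is at most $\operatorname{tr}\Gamma+\eta$. If $N(0,\Sigma)$ divides $L^\sharp$, then $\Sigma\preceq B\Pi_VB^*$ for some $V\in\mathcal F(J)$.*

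*Proof.* List the excluded matrices with rational entries as $S_1,S_2,\dots$; the list may be empty. Take $(K_j,\mu_j)$ from Lemma 8, and put $\beta_j=-\int g_{S_j}d\mu_j>0$.

For $\varepsilon_j>0$, pick $a_j\in\mathbb R^m$ with $|a_j|=\varepsilon_j^{-1/4}$, and put $\nu_j=\varepsilon_j\,\mu_j*\delta_{a_j}$. Choose the $\varepsilon_j$ successively, so small that

1. $\int(1+|s|^2)\,d|\nu_j|\le2^{-j}\min(\eta,1/4)$;
2. $|\nu_j|(\mathbb R^m)\le2^{-j}\varepsilon_i\beta_i/3$ for all $1\le i<j$;
3. $\int g_{S_j}(s-a_j)\,d\big(\delta_0+\sum_{i<j}|\nu_i|\big)(s)\le\varepsilon_j\beta_j/3$.

This is possible. As $\varepsilon_j\downarrow0$, the left sides of 1 and 2 are $O(\varepsilon_j^{1/2})$. The measure in 3 has compact support, so the left side there is $O(\exp(-c_j\varepsilon_j^{-1/2}))$ for some $c_j>0$.

Since $\nu_j(\mathbb R^m)=\varepsilon_j$, condition 1 gives $\varepsilon_0:=1-\sum_{j\ge1}\varepsilon_j\ge3/4$. The mixture
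$$
K(x,\cdot)=\varepsilon_0\delta_{Bx}+\sum_{j\ge1}\varepsilon_jK_j(x,\cdot)*\delta_{a_j},\qquad\mu=\varepsilon_0\delta_0+\sum_{j\ge1}\nu_j
$$
is a regular pair. Condition 1 gives the second-moment bound, and also $|\hat\mu|\ge1/2$ everywhere. Conditions 2 and 3 give
$$
\int g_{S_j}(s-a_j)\,d\mu(s)\le-\varepsilon_j\beta_j/3<0\qquad\text{for every }j. \tag{13}
$$

Suppose $L^\sharp=N(0,\Sigma)*M$ for a probability law $M$. Taking characteristic functions,
$$
\tfrac12e^{-t^\top\Gamma t/2}\le e^{-t^\top\Sigma t/2}\qquad\text{for all }t .
$$
Scaling $t$ shows that $\Sigma\preceq\Gamma$.

Let $S\succ\Gamma-\Sigma$ have rational entries. Comparing Fourier transforms,
$$
N(0,S)*\mu=N(0,S-\Gamma+\Sigma)*M\ge0 .
$$
The continuous density of the left side is therefore nonnegative everywhere. By (13), $S$ is not excluded.

Let $S\to\Gamma-\Sigma$. Compactness of $\mathcal F(J)$ gives $V\in\mathcal F(J)$ with $B\Pi_{V^\perp}B^*\preceq\Gamma-\Sigma$. This is the inequality $\Sigma\preceq B\Pi_VB^*$. ∎

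### 6.3 Return to the statistical model

Let $C\subset H$ have finite type, with hull $Z$ and invariant subspace $N$. Put
$$
E'=(E\cap N^\perp)+B^*(\mathbb R^m),\qquad C'=Z\cap E'.
$$
Then $E'$ is finite-dimensional, $C'$ is a cone, and $E\cap E'^\perp\subset N\cap\ker B$. Hence
$$
\Pi_{E'}h\in C'\quad\text{and}\quad B\Pi_{E'}h=Bh=\gamma(h)\qquad(h\in C). \tag{14}
$$

If $E'=\{0\}$, then $B=0$, and $T_n=\Psi(P)$ proves (c). Otherwise identify $E'$ with $\mathbb R^d$ through an orthonormal basis $e_1,\dots,e_d$. Apply Proposition 9 to $C'$ and $B|_{E'}$, whose adjoint is $B^*$, to obtain $K$ and $L^\sharp$.

Every continuous polynomial that vanishes on $C$ vanishes on $C'$. So the Zariski closure of $C'$ lies in $Z$. By Lemma 6, the subspaces $V$ in Proposition 9 are flats of $C$. This proves the implication "$\Rightarrow$" in (c). The reverse implication follows from (b) once $L^\sharp$ is realized as a regular limit.

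To realize it without external randomization, put $r_n=\lfloor\sqrt n\rfloor$ and
$$
Y_n=(\Delta_n(e_j))_{j\le d},\qquad U_n=r_n^{-1/2}\sum_{i\le r_n}e_1(X_i).
$$
The first $r_n$ observations contribute negligibly to $\Delta_n$. So under $P^n$, for each $h\in E$,
$$
(Y_n,U_n,\Delta_n(h))\rightsquigarrow(Y,U,\Delta(h)).
$$
Here $\Delta$ is isonormal, $Y=(\Delta(e_j))_{j\le d}$, and $U\sim N(0,1)$ is independent of $\Delta$.

Choose a Borel map $\tau:\mathbb R^{d+1}\to\mathbb R^m$ with $\tau(x,U)\sim K(x,\cdot)$ for every $x$. Choose continuous maps $\tau_k$ converging to $\tau$ in $N(0,I_{d+1})$-probability. The continuous mapping theorem and a diagonal argument give $k(n)\to\infty$ such that $\xi_n=\tau_{k(n)}(Y_n,U_n)$ satisfies
$$
(\xi_n,Y_n,U_n)\rightsquigarrow(\tau(Y,U),Y,U)\quad\text{under }P^n.
$$
In every subsequential limit of $(\xi_n,Y_n,U_n,\Delta_n(h))$, the first coordinate thus equals $\tau(Y,U)$ almost surely. Hence $(\xi_n,\Delta_n(h))\rightsquigarrow(\tau(Y,U),\Delta(h))$ for every $h\in E$.

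Tilting by $e^{\Delta(h)-|h|^2/2}$ gives $Y$ the law $N(\Pi_{E'}h,I_d)$ and leaves $U$ independent and standard normal. By Le Cam's third lemma, (9) and (14),
$$
\xi_n\rightsquigarrow L^\sharp*\delta_{\gamma(h)}\quad\text{under }P^n_{1/\sqrt n,h},
$$
for every $h\in C$ and every path with score $h$. Therefore $T_n=\Psi(P)+\xi_n/\sqrt n$ is regular along $C$ with limit $L^\sharp$. This completes the proof of Theorem 1. ∎
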